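\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\de}{{\rm d}}
\newcommand{\im}{{\rm i}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\sX}{{\mathsf X}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}

\title{Noether currents and Hamiltonian structure\\in hybrid quantum--classical dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
This paper gives a short proof of the theorem of Gay-Balmaz and Tronci that the hybrid Madelung equations and the quantum--classical continuity equation form a Lie-Poisson system. The quantum part of the hybrid current is the Noether current of the quantum kinetic energy for strict contact transformations. It is therefore found by one application of the Leibniz rule, without differentiating the quantum potential. The same step derives the continuity equation itself. Short proofs are also given for the three other theorems in their paper, on the symplectic form, the commutators of hybrid Liouvillians, and the hybrid density operator. One clause of the theorem on the symplectic form needs a correction, as we show by an example.
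\end{abstract}

{\scriptsize\tableofcontents}

\section{Introduction}

This paper is concerned with the Hamiltonian geometry of a classical system coupled to a quantum one. Sudarshan \cite{Su} suggested describing such a pair by means of Koopman's classical wavefunctions. Bondar, Gay-Balmaz and Tronci \cite{BGT} combined this idea with prequantization \cite{VH,Ko} and obtained a linear wave equation for a hybrid wavefunction. Its Madelung form was then studied by Gay-Balmaz and Tronci in \cite{GT}. That study culminates in the Lie-Poisson structure of the continuity equation for the joint quantum--classical density \cite[Theorem 5.2]{GT}, which is our main subject.

\subsection{The hybrid wave equation and its Madelung transform}

Let $Q$ and $M$ be Riemannian manifolds, the classical and the quantum configuration spaces. Points of $\Gamma=T^*Q\times M$ are written $(z,x)$ with $z=(q,p)$, and $\Gamma$ carries the product $\mu_\Gamma$ of the Liouville and Riemannian volumes. We set $\cA=p_i\de q^i$ and $\omega=-\de\cA$. For a function $\xi$ on $\Gamma$, the Hamiltonian vector field $X_\xi$ and the Lagrangian $\xi_\cA$ are defined at fixed $x$ by
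\[
\mathbf i_{X_\xi}\omega=\de_z\xi\,,\qquad\qquad \xi_\cA=\cA\cdot X_\xi-\xi=p_i\partial_{p_i}\xi-\xi\,,
\]
and the canonical Poisson bracket is $\{F,\xi\}=X_\xi(F)$. The wave equation of \cite{BGT} is
\beq\label{wave}
\im\hbar\partial_t\Upsilon=\hL_{\widehat H}\Upsilon\,,\qquad\qquad
\hL_{\widehat H}:=\im\hbar\{\widehat H,\ \}-\widehat H_\cA\,,
\eeq
where $\widehat H(z)$ is a Hermitian operator on $\mathscr H_Q=L^2(M)$. Until Section \ref{sec:op} we take
\[
\widehat H=-\frac{\hbar^2}{2m}\Delta_x+H_I\,,\qquad H_I=\frac{|p|^2}{2m_c}+V(q,x)\,,\qquad L_I:=(H_I)_\cA\,.
\]
With $\Upsilon=\R e^{\im\cS/\hbar}$, $\R>0$, and $(\sigma,D)=(\R^2\de\cS,\R^2)$, the real and imaginary parts of \eqref{wave} give the \emph{hybrid Madelung equations}
\beq\label{mad}
(\partial_t+\pounds_\sX)\sigma=D\,\de\mathscr L\,,\qquad\qquad \partial_tD+\dv(D\sX)=0\,.
\eeq
Here $\sigma$ is treated as a one-form density, and
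\beq\label{XL}
\sX=\Big(X_{H_I},\frac{\nabla_x\cS}m\Big)\,,\qquad\qquad
\mathscr L=L_I+\frac{|\nabla_x\cS|^2}{2m}+\frac{\hbar^2}{2m}\frac{\Delta_x\R}{\R}\,.
\eeq
The \emph{continuity equation} of \cite{GT}, for a second density $\cD$ on $\Gamma$, is
\beq\label{cont}
\partial_t\cD+\dv_zJ_C+\dv_xJ_Q=0\,,
\eeq
with $J_C=\cD X_{H_I}$ and
\beq\label{JQ}
mJ_Q=\R^2\nabla_x\cS+\partial_{p_i}(p_i\R^2\nabla_x\cS)+\{\R^2\nabla_x\cS,\cS\}-\hbar^2\{\R,\nabla_x\R\}\,.
\eeq
At fixed $x$, a gradient such as $\nabla_x\R$ is a function on $T^*Q$ with values in the vector space $T_xM$, so Poisson brackets and $\partial_{p_i}$ act on it componentwise.

\subsection{Noether currents and earlier work}

The proof in \cite{GT} that \eqref{mad} and \eqref{cont} are Lie-Poisson has two parts. A lemma based on a Poisson diffeomorphism of Krishnaprasad and Marsden \cite{KM} produces the bracket. An appendix then projects the hydrodynamic equations term by term, and a cancellation and an identity for the quantum potential turn the result into $\dv_xJ_Q$. The continuity equation for the physical density is found beforehand by a separate calculation. The survey \cite{TG} restates \eqref{cont} without proof, while later work \cite{GT2,GT3} develops a nonlinear variant of the model. We know of no other proof of the theorem.

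Our argument moves the coadjoint operator off the Hamiltonian and onto a test function $\xi$. The term to be computed then becomes the variation of the quantum kinetic energy along the contact transformation generated by $\xi$. This variation vanishes if $\xi$ does not depend on $x$, and in general the coefficient of $\nabla_x\xi$ is $J_Q$. Finding a Noether current by letting a symmetry parameter depend on position is a classical device, used for instance by Gell-Mann and L\'evy \cite{GL}. The group, the bracket, the Hamiltonian and the current are those of \cite{GT}. Our contribution is the proof.

\subsection{Outline and results}

Section \ref{sec:setting} fixes the Lie algebras and the bracket. Section \ref{sec:main} proves the main result, Theorem \ref{main}, and deduces the continuity equation for the physical density. The rest of the paper is independent of that proof and treats the other theorems of \cite{GT}. Section \ref{sec:traj} covers hybrid trajectories \cite[Theorem 4.1]{GT}, including the correction mentioned in the abstract. Section \ref{sec:op} covers the commutator identity and equivariance \cite[Theorems 3.3 and 3.5]{GT}. Statement numbers refer to the arXiv version of \cite{GT}, and none of its lemmas is used.

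\section{Geometric setting}\label{sec:setting}

All fields are smooth and $D>0$. As in \cite{GT}, we do not discuss manifold structures on the infinite-dimensional groups. Hamilton's equations are tested against linear functionals with compactly supported coefficients, and other functionals follow by the chain rule. In particular, no boundary terms occur.

\subsection{Bundle automorphisms and strict contact transformations}

The group $S=\operatorname{Diff}(\Gamma)\,\circledS\,\cF(\Gamma,S^1)$ consists of the automorphisms $(y,s)\mapsto(\Phi(y),s+\varphi(y))$ of the bundle $\Gamma\times S^1$. Its Lie algebra $\mathfrak s=\mathfrak X(\Gamma)\,\circledS\,\cF(\Gamma)$ has the bracket
\[
[(u,\alpha),(v,\beta)]=\big(-[u,v],\,v(\alpha)-u(\beta)\big)\,.
\]
We write $\nu=(\sigma,D)\in\mathfrak s^*$ and use the $L^2$ pairing. The coadjoint operator is defined by $\langle\ad^*_a\nu,b\rangle=\langle\nu,[a,b]\rangle$, so that integration by parts gives
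\beq\label{ad}
\ad^*_{(u,\alpha)}(\sigma,D)=\big(\pounds_u\sigma+D\,\de\alpha,\ \dv(Du)\big)\,.
\eeq

Let $G\subset S$ be the subgroup that fixes $x$ and preserves $\cA+\de s$ on every slice $T^*Q\times\{x\}\times S^1$. Thus $\Phi(z,x)=(\eta_x(z),x)$ and $\eta_x^*\cA+\de_z\varphi=\cA$. When $Q$ is connected and ${\sf H}^1(Q,\mathbb R)=0$, the function $\varphi$ is determined by $\eta_x$ and its value at one point $z_0$. This parameterization \cite{ILM} identifies $G$ with the group $\cF\big(M,\widehat{\operatorname{Diff}}_\omega(T^*Q)\big)$ of \cite{GT}.

The basic fact of prequantization \cite{VH,Ko} is that $\xi\mapsto(X_\xi,-\xi_\cA)$ is an isomorphism from the Poisson algebra of $T^*Q$ onto the Lie algebra of bundle automorphisms preserving $\cA+\de s$. Applied on each slice, it says that $G$ has Lie algebra $\mathfrak g=(\cF(\Gamma),\{\ ,\,\})$, included in $\mathfrak s$ by
\beq\label{iota}
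\iota\xi=\big((X_\xi,0),-\xi_\cA\big)\,,\qquad\qquad[\iota\xi,\iota\zeta]=\iota\{\xi,\zeta\}\,.
\eeq

\subsection{The Lie-Poisson bracket}

Conjugation by $G$ on $S$ defines the semidirect product $G\,\circledS\,S$, whose Lie bracket is
\[
[(\xi,a),(\zeta,b)]=\big(\{\xi,\zeta\},\ [a,b]+[\iota\xi,b]+[a,\iota\zeta]\big)\,.
\]
Denote functional derivatives by subscripts. By definition, the Lie-Poisson bracket on $(\mathfrak g\,\circledS\,\mathfrak s)^*\ni(\cD,\nu)$ is
\beq\label{LP}
\{\!\!\{f,h\}\!\!\}=\big\langle\cD,\{f_\cD,h_\cD\}\big\rangle+\big\langle\nu,[f_\nu,h_\nu]\big\rangle
+\big\langle\ad^*_{\iota f_\cD}\nu,h_\nu\big\rangle-\big\langle\ad^*_{\iota h_\cD}\nu,f_\nu\big\rangle\,,
\eeq
where the second term is the compressible-fluid bracket
\[
\big\langle\nu,[f_\nu,h_\nu]\big\rangle=-\int_\Gamma\Big(\sigma\cdot[f_\sigma,h_\sigma]+D\big(f_\sigma(h_D)-h_\sigma(f_D)\big)\Big)\mu_\Gamma\,.
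\]
This is the bracket of \cite[Theorem 5.2]{GT}.\footnote{That statement has three misprints. The term in $D$ has the opposite sign to the fluid bracket of \cite[\S4.4]{GT}, the last term has $g$ for $h$, and only the $x$-part of the divergence in \eqref{ad} is displayed.}

\section{Hybrid currents and Hamiltonian structure}\label{sec:main}

Let $\sigma_x$ be the component of $\sigma$ along $M$. The quantum kinetic energy is
\[
K(\nu)=\int_\Gamma\kappa\,\mu_\Gamma\,,\qquad\qquad
\kappa=\frac{|\sigma_x|^2}{2mD}+\frac{\hbar^2}{8m}\frac{|\nabla_xD|^2}{D}\,.
\]
Its derivatives are taken with $\sigma$ and $D$ independent, and then evaluated at $\nu=(\R^2\de\cS,\R^2)$. At such a point, $2m\kappa=\R^2|\nabla_x\cS|^2+\hbar^2|\nabla_x\R|^2$.

\subsection{The quantum current as a Noether current}

We shall use two rules of integration by parts in $z$, valid for compactly supported $\zeta$:
\beq\label{parts}
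\int F\{E,\zeta\}=\int\zeta\{F,E\}\,,\qquad\qquad
-\int F\,\zeta_\cA=\int\zeta\big(F+\partial_{p_i}(p_iF)\big)\,.
\eeq

\begin{lemma}[Noether current]\label{noether}
For $\nu=(\R^2\de\cS,\R^2)$ and any compactly supported $\xi\in\mathfrak g$,
\[
\big\langle\ad^*_{\iota\xi}\nu,K_\nu\big\rangle=\int_\Gamma\nabla_x\xi\cdot J_Q\ \mu_\Gamma\,.
\]
\end{lemma}
\paragraph{Proof.} The field $(X_\xi,0)$ is divergence-free and acts on functions as $\{\ ,\xi\}$. Hence, by \eqref{ad}, $\ad^*_{\iota\xi}\nu$ is the variation of $(\R^2\de\cS,\R^2)$ induced by
\[
\delta\R=\{\R,\xi\}\,,\qquad\qquad\delta\cS=\{\cS,\xi\}-\xi_\cA\,,
\]
and the left-hand side is $\int_\Gamma\delta\kappa\,\mu_\Gamma$. By the Leibniz rule,
\[
\nabla_x\delta\R=\{\nabla_x\R,\xi\}+\{\R,\nabla_x\xi\}\,,\quad\
\nabla_x\delta\cS=\{\nabla_x\cS,\xi\}+\{\cS,\nabla_x\xi\}-(\nabla_x\xi)_\cA\,.
\]
The metric on $M$ does not depend on $z$, so the terms of $\delta\kappa$ free of $\nabla_x\xi$ add up to $\{\kappa,\xi\}$:
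\[
m\,\delta\kappa=m\{\kappa,\xi\}+\R^2\nabla_x\cS\cdot\big(\{\cS,\nabla_x\xi\}-(\nabla_x\xi)_\cA\big)+\hbar^2\nabla_x\R\cdot\{\R,\nabla_x\xi\}\,.
\]
The first term integrates to zero. In the others, \eqref{parts} with $\zeta=\nabla_x\xi$ turns the coefficient of $\nabla_x\xi$ into the right-hand side of \eqref{JQ}. $\qquad\blacksquare$

\subsection{Hamiltonian structure}

\begin{theorem}[Lie-Poisson structure]\label{main}
Let $(\sigma,D)=(\R^2\de\cS,\R^2)$ and let $\cD$ be an arbitrary density. Then \eqref{mad} and \eqref{cont} are the Lie-Poisson equations of the group $G\,\circledS\,S$, for the bracket \eqref{LP} and the Hamiltonian
\[
h(\cD,\sigma,D)=K(\sigma,D)+\int_\Gamma H_I\cD\,\mu_\Gamma\,.
\]
\end{theorem}
\paragraph{Proof.} We have $h_\cD=H_I$ and
\[
h_\nu=K_\nu=\bigg(\Big(0,\frac{\nabla_x\cS}m\Big),\ -\frac{|\nabla_x\cS|^2}{2m}-\frac{\hbar^2}{2m}\frac{\Delta_x\R}\R\bigg)\,,
\]
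so that $K_\nu+\iota H_I=(\sX,-\mathscr L)$ by \eqref{XL} and \eqref{iota}. For $f=\langle\nu,a\rangle$, the equation $\dot f=\{\!\!\{f,h\}\!\!\}$ reads
\beq\label{weaknu}
\frac{\de}{\de t}\langle\nu,a\rangle=\big\langle\nu,[a,K_\nu+\iota H_I]\big\rangle=-\big\langle\ad^*_{(\sX,-\mathscr L)}\nu,a\big\rangle\,.
\eeq
By \eqref{ad}, this is \eqref{mad} tested against $a$. For $f=\langle\cD,\xi\rangle$, Lemma \ref{noether} gives
\beq\label{weakD}
\frac{\de}{\de t}\langle\cD,\xi\rangle=\big\langle\cD,\{\xi,H_I\}\big\rangle+\big\langle\ad^*_{\iota\xi}\nu,K_\nu\big\rangle
=\int_\Gamma\big(\de_z\xi\cdot J_C+\nabla_x\xi\cdot J_Q\big)\mu_\Gamma\,.
\eeq
This is \eqref{cont} tested against $\xi$. $\qquad\blacksquare$

\subsection{The joint quantum--classical density}

So far $\cD$ has been an independent variable. The physical density is $\iota^*\nu$, and its evolution requires no further calculation.

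\begin{corollary}[Continuity equation]\label{cor}
If $\Upsilon=\R e^{\im\cS/\hbar}$ solves \eqref{wave}, then
\[
\cD=\iota^*\nu=\R^2+\partial_{p_i}(p_i\R^2)+\{\R^2,\cS\}
\]
solves \eqref{cont}.
\end{corollary}
\paragraph{Proof.} The expression for $\iota^*\nu$ follows from $\langle\nu,\iota\xi\rangle=\int_\Gamma\R^2(\{\cS,\xi\}-\xi_\cA)\mu_\Gamma$ and \eqref{parts}. Since $[\iota\xi,\iota H_I]=\iota\{\xi,H_I\}$, equation \eqref{weaknu} with $a=\iota\xi$ is equation \eqref{weakD} with $\cD=\iota^*\nu$. $\qquad\blacksquare$

\section{Hybrid trajectories and the symplectic form}\label{sec:traj}

Let $\pi:\Gamma\to T^*Q$ be the projection, let $\Omega=\pi^*\omega$, and let $\Phi(t)$ be the flow of $\sX$. We regard $\cA$, $\de_zH_I$ and $\de_xV$ as one-forms on $\Gamma$. Statements about flows hold wherever the flows are defined.

\begin{theorem}[Evolution of the symplectic form]\label{traj}\mbox{}
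\begin{enumerate}
\item The projection $T\pi\circ\sX=X_{H_I}$ is a Hamiltonian vector field parameterized by $x$.
\item Its flow $\tilde\eta(t)$ at fixed $x$ is symplectic. It equals $\pi\circ\Phi(t)$ when the component of $\sX$ along $M$ vanishes.
\item One has
\[
\frac{\de}{\de t}\Phi(t)^*\Omega=-\de\big(\Phi(t)^*\de_xV\big)\,,\qquad\quad
\de(\de_xV)=\frac{\partial^2V}{\partial q^j\partial x^k}\,\de q^j\wedge\de x^k\,.
\]
\end{enumerate}
\end{theorem}
\paragraph{Proof.} The first two items follow from \eqref{XL} and the symplecticity of Hamiltonian flows. For the third, $\mathbf i_\sX\Omega=\de_zH_I=\de H_I-\de_xV$. As $\Omega$ is closed, $\pounds_\sX\Omega=-\de(\de_xV)$, and we pull back by $\Phi(t)$. $\qquad\blacksquare$

\medskip\noindent
Unlike the proofs in \cite{GT,TG}, this one does not use the Madelung equations, so it holds for any velocity along $M$. Since $\pounds_\sX\cA+\mathbf i_\sX\Omega$ is exact, the same identity gives the law of the Poincar\'e integral on a loop $\gamma(t)$ moving with $\Phi(t)$, with the sign stated in \cite{TG}:
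\[
\frac{\de}{\de t}\oint_{\gamma(t)}\cA=\oint_{\gamma(t)}\de_xV\,.
\]

The second item is what the discussion in \cite[\S4.2]{GT} establishes. The statement of \cite[Theorem 4.1]{GT} goes further and identifies $\tilde\eta$ with $\pi\circ\Phi$ in general, but this is false. Take $Q=M=\mathbb R$, unit masses, $V=qx$, and
\[
\Upsilon(0)=c\,\exp\big(-q^2-p^2-x^2+\im px/\hbar\big)\,.
\]
Here $\hL_{\widehat H}$ is the Weyl quantization of a real quadratic form. Its propagator is metaplectic and maps centered Gaussians to centered Gaussians, with coefficients smooth in $t$ \cite[Ch.~4]{Fo}. Hence $\sX$ is a linear vector field. Its trajectories obey $\dot q=p$ and $\dot p=-x$, with $\dot x=p$ at $t=0$, so that
\[
\pi\circ\Phi(t)(q,p,x)=\Big(q+tp-\frac{t^2}2x,\ p-tx-\frac{t^2}2p\Big)+O(t^3)\,.
\]
At fixed $x$ this map has Jacobian $1-t^2/2+O(t^3)$. It is therefore not symplectic for small $t\neq0$.

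\section{Hybrid Liouvillians and the density operator}\label{sec:op}

A hybrid observable is a smooth function $\widehat A(z)$ with values in the Hermitian operators on $\mathscr H_Q$. In the unbounded case, we work on a common dense domain that is stable under complex conjugation and under the observables and their derivatives, and on which the Leibniz rule holds.

\subsection{Commutators of hybrid Liouvillians}

The conjugate $\bar A\psi:=\overline{\widehat A\bar\psi}$ of a Hermitian operator is its transpose. The quantum transpose on $L^2(T^*Q)\otimes\mathscr H_Q$ is defined by
\[
\langle\Psi_1\psi_1|\hL^{\,\mathsf T}\Psi_2\psi_2\rangle=\langle\Psi_1\bar\psi_2|\hL\,\Psi_2\bar\psi_1\rangle\,.
\]
On a differential operator in $z$, it simply transposes each operator coefficient.

\begin{theorem}[Commutator identity]
Any two hybrid observables satisfy
\[
\big[\hL_{\widehat A},\hL_{\widehat B}\big]+\big[\hL_{\bar A},\hL_{\bar B}\big]^{\mathsf T}=\im\hbar\,\hL_{\{\widehat A,\widehat B\}-\{\widehat B,\widehat A\}}\,.
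\]
\end{theorem}
\paragraph{Proof.} Both sides are differential operators in $z$ whose coefficients at a point depend bilinearly on the 2-jets of $\widehat A$ and $\widehat B$ there. We may replace $\widehat A,\widehat B$ by their Taylor polynomials in a chart, and so assume that $\widehat A=a(z)P$ and $\widehat B=b(z)N$ with $a,b$ real and $P,N$ constant. Then $\hL_{\widehat A}=\hL_a\otimes P$ and $\hL_{\widehat B}=\hL_b\otimes N$. Since $(\bar P\bar N)^{\mathsf T}=NP$, the left-hand side equals $[\hL_a,\hL_b]\otimes(PN+NP)$. The right-hand side equals $\im\hbar\hL_{\{a,b\}}\otimes(PN+NP)$. These agree by the prequantization relation $[\hL_a,\hL_b]=\im\hbar\hL_{\{a,b\}}$ \cite{VH,Ko}. $\qquad\blacksquare$

\subsection{Equivariance of the density operator}

Define $\mathbb J$ by $\mathbb J\,\de_z\xi=X_\xi$, and put $\Pi=-\im\hbar\,\de_z-\cA$. Following \cite{BGT}, we write the hybrid density operator in terms of this covariant derivative:
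\begin{align}
\widehat\cD(\Upsilon)&=\Upsilon\Upsilon^\dagger-\dv_z(\mathbb J\cA\,\Upsilon\Upsilon^\dagger)+\im\hbar\{\Upsilon,\Upsilon^\dagger\}\nonumber\\
&=\Upsilon\Upsilon^\dagger+\dv_z\big(\mathbb J(\Pi\Upsilon)\Upsilon^\dagger\big)\,.\label{Dhat}
\end{align}
The dagger is the adjoint in $\mathscr H_Q$, and the second equality uses $\dv_zX_\Upsilon=0$.

\begin{theorem}[Equivariance]\label{equiv}
Let $\eta\in\operatorname{Diff}(T^*Q)$ satisfy $\eta^*\cA+\de\varphi=\cA$, and let $U\Upsilon=\eta_*(e^{-\im\varphi/\hbar}\Upsilon)$ be its van Hove operator. Let $\widehat U$ be unitary on $\mathscr H_Q$. Then
\[
\widehat\cD(U\Upsilon)=\eta_*\widehat\cD(\Upsilon)\,,\qquad\qquad
\widehat\cD(\widehat U\Upsilon)=\widehat U\,\widehat\cD(\Upsilon)\,\widehat U^\dagger\,.
\]
\end{theorem}
\paragraph{Proof.} We have
\[
\Pi U\Upsilon=\eta_*\big(e^{-\im\varphi/\hbar}(-\im\hbar\,\de_z-\de\varphi-\eta^*\cA)\Upsilon\big)=\eta_*\big(e^{-\im\varphi/\hbar}\,\Pi\Upsilon\big)\,.
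\]
The phases cancel in \eqref{Dhat}, and $\eta_*$ commutes with $\mathbb J$ and $\dv_z$ because $\eta$ is symplectic. The second identity holds because $\widehat U$ commutes with $\Pi$. $\qquad\blacksquare$

\medskip\noindent
This also yields the sign preservation of \cite[Proposition 5.3]{GT}, after the diagonalization used there. Suppose that $\widehat H(z)=H(z,\widehat\alpha_1,\dots,\widehat\alpha_n)$ with commuting self-adjoint $\widehat\alpha_i$. In a joint spectral representation, \eqref{wave} is a scalar equation for each spectral value $\alpha$. Let $\eta_t$ be the flow of $H(\cdot,\alpha)$. The method of characteristics solves this equation by the van Hove operator of $\eta_t$, with $\varphi_t=-\int_0^t\eta_s^*H_\cA\,\de s$. By Theorem \ref{equiv} with $\mathscr H_Q=\mathbb C$, the joint density at $\alpha$ is transported by $\eta_t$ and so keeps its sign.

\section{Conclusions}

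The Lie-Poisson structure of the hybrid continuity equation rests on one symmetry: the quantum kinetic energy is invariant under strict contact transformations that do not depend on $x$. Letting them depend on $x$ produces the four terms of $J_Q$ directly. The proofs of Theorem \ref{main} and Corollary \ref{cor} use nothing about the form of $H_I$, so both results hold for every smooth function $H_I$ on $\Gamma$.

\end{document}
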